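\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{{\mathbb{T}^2}}
\newcommand{\eb}{\overline{e_0}}
\newcommand{\vep}{\varepsilon}

\title{Minimizers of a Ternary Non-Local Isoperimetric Problem \\ by Scaling and Mass Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dilute limit of the two-dimensional Nakazawa-Ohta model, two minority species are distributed among single and double bubbles. Alama, Bronsard, Lu and Wang showed that an optimal distribution has finitely many bubbles, and described it in three parameter regimes. We give short proofs of these results which need neither a formula for the perimeter of a double bubble nor its concavity. Finiteness follows from scaling, the isoperimetric inequality, and the linear dependence of any three vectors in the plane. The three regimes follow, with explicit constants, from one inequality between pairs of lobes. The coexistence statement needs a hypothesis relating the two total masses, and we show that it is false without one.
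\end{abstract}

\section{Introduction}

In a melt of $ABC$ triblock copolymers, three kinds of monomer repel one another but are tied together in chains, so they can separate only on a small scale. The sharp-interface form of the theory of Nakazawa and Ohta \cite{NO} assigns to a partition $\Omega_0,\Omega_1,\Omega_2$ of the unit flat torus the energy
\[
\mathcal{E}=\frac12\sum_{i=0}^2 P(\Omega_i)+\sum_{i,j=1}^2\frac{\gamma_{ij}}{2}\int_{\Omega_i}\int_{\Omega_j}G_{\TT}(x-y)\,dx\,dy .
\]
Here $P$ is the perimeter and $G_\TT$ is the zero-mean Green's function of $-\Delta$. Alama, Bronsard, Lu and Wang \cite{ABLW} studied $\mathcal E$ in the droplet scaling of Choksi and Peletier \cite{CP}, in which $|\Omega_i|=\eta^2M_i$ for $i=1,2$, $\gamma_{ij}=\Gamma_{ij}/(\eta^3|\log\eta|)$, and $\eta\to0$. The limit of $\eta^{-1}\min\mathcal E$ is the value of the following partition problem.

For $m=(m_1,m_2)\in[0,\infty)^2$, write $|m|=m_1+m_2$ and
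\begin{equation}\label{pdef}
p(m):=\inf\Big\{\tfrac12\big[P(A_1)+P(A_2)+P(A_1\cup A_2)\big] : A_i\subset\R^2,\ |A_i|=m_i,\ |A_1\cap A_2|=0\Big\}.
\end{equation}
The energy of one droplet is
\[
e_0(m):=p(m)+Q(m),\qquad Q(m):=\sum_{i,j=1}^2\frac{\Gamma_{ij}m_im_j}{4\pi},
\]
and the optimal energy for total masses $M=(M_1,M_2)$ is
\begin{equation}\label{ebar}
\eb(M):=\inf\Big\{\sum_{k=1}^\infty e_0(m^k) : m^k\in[0,\infty)^2,\ \sum_{k=1}^\infty m^k=M\Big\}.
\end{equation}
We assume only that $\Gamma_{11},\Gamma_{22}>0$ and $\Gamma_{12}=\Gamma_{21}\ge0$. A sequence $(m^k)$ admissible in \eqref{ebar} is a \emph{configuration}, and its nonzero terms are its \emph{components}. A positive entry $m_i^k$ is a \emph{lobe of type $i$}. A component is a \emph{single bubble} or a \emph{double bubble} according as it has one lobe or two.

The principal results of \cite{ABLW}, Theorems 1.1 and 1.2 there, describe the minimizers of \eqref{ebar}. We prove them in the following quantitative forms.

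\begin{theorem}[Finiteness]\label{finite}
Let $M_1,M_2>0$ and $\mu:=\pi(\max_{i,j}\Gamma_{ij})^{-2/3}$. The infimum $\eb(M)$ is attained, and every minimizing configuration has at most $2+|M|/\mu$ components.
\end{theorem}

To state the second theorem, set
\[
\mu_i:=\pi\Gamma_{ii}^{-2/3},\qquad m_i^*:=\tfrac{9}{10}\mu_i,\qquad M_i^*:=8\mu_i,\qquad \Gamma_{12}^*:=2\cdot640^{3/2}\sqrt{\Gamma_{11}\Gamma_{22}} .
\]

\begin{theorem}\label{regimes}
\begin{enumerate}
\item[(a)] (Coexistence) Let $\Gamma_{12}=0$, and let $K_1,K_2$ be positive integers. If $M_i\ge K_1M_i^*$ for $i=1,2$, then every minimizing configuration has at least $K_1$ double bubbles. If moreover
\begin{equation}\label{unbalanced}
\frac{M_j}{M_j^*}\ge K_2+5120\,\frac{M_i}{M_i^*}\qquad\text{for }(i,j)=(1,2)\text{ or }(2,1),
\end{equation}
then it also has at least $K_2$ single bubbles.
\item[(b)] (All single bubbles) If $M_i\ge M_i^*$ for $i=1,2$ and $\Gamma_{12}>\Gamma_{12}^*$, then every minimizing configuration consists of single bubbles, and those of the same type have the same size.
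\item[(c)] (One double bubble) If $0<M_i\le m_i^*$ for $i=1,2$ and
\begin{equation}\label{chyp}
\frac{\Gamma_{12}}{2\pi}M_1M_2+p(M_1,M_2)<2\sqrt\pi\big(\sqrt{M_1}+\sqrt{M_2}\big),
\end{equation}
then the only minimizing configuration is one double bubble.
\end{enumerate}
\end{theorem}

Theorem \ref{finite} and parts (b) and (c) contain the corresponding statements of \cite{ABLW}. As in Lemma 2.7 of that paper, sizes in (b) are compared within each type. Part (a) differs from the statement in the December 2019 arXiv version, which asserts coexistence for \emph{all} sufficiently large $M_1$ and $M_2$. That assertion is false: in Appendix A we find arbitrarily large $M_1,M_2$ for which no minimizer contains a single bubble. The counting argument in \cite{ABLW} takes one mass large in terms of the other, and \eqref{unbalanced} is a condition of the same form. We neither use nor reprove the convergence theorems in Section 3 of \cite{ABLW}.

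The obstacle in both theorems is that $p$ is known only implicitly. In \cite{ABLW} it is overcome by computing $\partial p/\partial m_i$ and then expanding the equations of the double bubble, to show that $e_0$ is concave in the mass of a small lobe. We avoid that analysis in two ways. For Theorem \ref{finite} we vary masses only along rays, on which $e_0$ is explicit. Any three components can be dilated simultaneously without changing the total masses, and this lowers the energy if all three are small. For Theorem \ref{regimes} we merge two lobes of the same type, in each of the two possible directions, and average the results with weights that cancel $\Gamma_{12}$.

\medskip

The binary problem was solved in \cite[Lemma 6.2]{CP}, using the concavity of the energy of a small disk. Later finiteness proofs for several species bound the mass of every component from below. This is done for core shells in \cite{core}, and for triple bubbles in \cite{quat}, where Lagrange multipliers are combined with a case analysis of the radii. In three dimensions, Lu and Wei \cite{LW} absorb mass from a small cluster by dilating a large one. They distinguish cases according to the mass ratios, and use the monotonicity and the lower bound for the double bubble area due to Hutchings \cite{Hut}.

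Several of our ingredients have precedents. Perturbing along a linear dependence is the classical device behind Carath\'eodory's theorem and the Shapley-Folkman lemma. A closely related result is that of Nardulli and Pratelli \cite{NP}, who use a homothety argument to show that a small minimal $N$-cluster in a manifold has at most $N$ connected components. The lower bound in \eqref{bounds} is standard; see \cite{Hut}. From \cite{ABLW} we take the competitor that bounds lobes from above, and the comparisons of a double bubble with two disks in the proof of Theorem \ref{regimes}. The first variation in Lemma \ref{binding} is a one-sided form of their Lemma 2.1. All of these steps are proved below.

\section{Geometric Properties of Minimizing Configurations}

We quote two geometric facts. The first is the isoperimetric inequality $P(E)\ge2\sqrt{\pi|E|}$, with equality for disks. The second is the planar double bubble theorem \cite{FABHZ} (see \cite[Part IV]{Maggi} for the setting of finite perimeter). It states that, for $m_1,m_2>0$, the infimum in \eqref{pdef} is attained by the standard double bubble and, up to rigid motions and null sets, by nothing else. This cluster is bounded by three circular arcs, one possibly straight, which join two vertices and meet there at angles $2\pi/3$. For Theorem \ref{finite} we need only that it is bounded.

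\begin{lemma}\label{basic}
The function $p$ is continuous on $[0,\infty)^2$, satisfies $p(tm)=\sqrt t\,p(m)$ for $t>0$, and
\begin{equation}\label{bounds}
2\sqrt{\pi|m|}\le\sqrt\pi\big(\sqrt{m_1}+\sqrt{m_2}+\sqrt{|m|}\big)\le p(m)\le2\sqrt\pi\big(\sqrt{m_1}+\sqrt{m_2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Homogeneity follows by dilation. For \eqref{bounds}, apply the isoperimetric inequality to the three terms in \eqref{pdef}, and test with two disjoint disks. The bounds agree on the axes, so $p$ is continuous at those points. If $m,m'$ have positive entries, put $t=\min_i m_i'/m_i$. Dilating an optimal cluster and adding two distant disks gives
\[
p(m')\le\sqrt t\,p(m)+2\sqrt\pi\sum_{i=1}^2\sqrt{m_i'-tm_i}.
\]
This inequality, and the one with $m,m'$ exchanged, show that $p(m')\to p(m)$ as $m'\to m$.
\end{proof}

The next lemma is the main step toward finiteness.

\begin{lemma}\label{three}
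Let $n\in\mathbb N\cup\{\infty\}$, and let $(m^k)$ have least energy among the configurations with total mass $M$ and at most $n$ components. Then at most two of its components satisfy $|m^k|<\mu$.
\end{lemma}

\begin{proof}
If $0<|m|<\mu$, then
\[
8Q(m)\le\frac{2}{\pi}|m|^2\max_{i,j}\Gamma_{ij}<2\sqrt{\pi|m|}\le p(m).
\]
Suppose that $m^1,m^2,m^3$ are three such components. As they lie in $\R^2$, there is a nonzero $c\in\R^3$ with $\sum_{k=1}^3 c_km^k=0$. For small $|t|$, replacing $m^k$ by $(1+c_kt)m^k$ preserves both $M$ and the number of components. The energy of these three components becomes
\[
\varphi(t)=\sum_{k=1}^3\Big[(1+c_kt)^{1/2}p(m^k)+(1+c_kt)^2Q(m^k)\Big].
\]
But $\varphi''(0)=\frac14\sum_{k=1}^3c_k^2\big[8Q(m^k)-p(m^k)\big]<0$, contradicting minimality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{finite}]
A configuration as in Lemma \ref{three} has at most $K:=2+\lfloor|M|/\mu\rfloor$ components. The case $n=\infty$ is the stated bound.

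It remains to prove existence. For finite $n$, the least energy $a_n$ with at most $n$ components is attained, by continuity and compactness. Hence $a_n=a_K$ for all $n\ge K$. Given any configuration, lump its tail into $\tau^n=\sum_{k\ge n}m^k$. Then $\tau^n\to0$, so
\[
a_K=a_n\le\sum_{k<n}e_0(m^k)+e_0(\tau^n)\longrightarrow\sum_{k=1}^\infty e_0(m^k).
\]
Thus $\eb(M)=a_K$, which is attained.
\end{proof}

\begin{remark}\rm
With $N$ minority species, any $N+1$ components are linearly dependent. The proof of Lemma \ref{three} then shows that a minimizer has at most $N+|M|/\mu$ components, whatever the shapes of the optimal clusters.
\end{remark}

For Theorem \ref{regimes} we introduce the energy of a disk, and the length saved by joining two disks into a double bubble:
\[
f_i(x):=2\sqrt{\pi x}+\frac{\Gamma_{ii}x^2}{4\pi},\qquad b(x,y):=2\sqrt{\pi x}+2\sqrt{\pi y}-p(x,y).
\]
The function $b$ is symmetric and continuous, it vanishes on the axes, and
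\begin{equation}\label{split}
e_0(x,y)=f_1(x)+f_2(y)+\frac{\Gamma_{12}}{2\pi}xy-b(x,y).
\end{equation}

\begin{lemma}\label{binding}
For $x,y>0$ we have $0<b(x,y)\le\sqrt{\pi x}$. Moreover, $b$ is nondecreasing in each variable.
\end{lemma}

\begin{proof}
Positivity holds because two disjoint disks are not a standard double bubble. By \eqref{bounds}, $b(x,y)\le\sqrt\pi(\sqrt x+\sqrt y-\sqrt{x+y})\le\sqrt{\pi x}$.

Consider the standard double bubble with areas $x,y$. Let $C$ be the outer arc of the first lobe and $r$ its radius. A M\"obius map sending the vertices to $0$ and $\infty$ turns the two lobes and the exterior into three sectors of opening $2\pi/3$. So the circle containing $C$ separates the first lobe from the unbounded exterior region. The lobe therefore lies inside that circle, and $x\le\pi r^2$.

Now push $C$ slightly outward through circular arcs with the same endpoints, which leaves the second lobe unchanged. An arc with chord $2h$ and half-angle $\theta$ has radius $h/\sin\theta$ and length $L=2h\theta/\sin\theta$, and it bounds with its chord the area $S=h^2(\theta-\sin\theta\cos\theta)/\sin^2\theta$. Thus $dL/dS=\sin\theta/h$, and as $\vep\to0^+$,
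\[
p(x+\vep,y)\le p(x,y)+\frac{\vep}{r}+o(\vep)\le p(x,y)+\vep\sqrt{\frac\pi x}+o(\vep).
\]
Equivalently, $\liminf_{\vep\to0^+}[b(x+\vep,y)-b(x,y)]/\vep\ge0$ for every $x>0$. A continuous function with this property is nondecreasing.
\end{proof}

The following inequality drives all three parts of Theorem \ref{regimes}. It involves neither $\Gamma_{12}$ nor the masses of the other type.

\begin{lemma}\label{pair}
The masses $x,x'$ of any two lobes of type $i$ in a minimizing configuration satisfy
\[
xx'(x+x')>\mu_i^3/5 .
\]
\end{lemma}

\begin{proof}
Take $i=1$. Let the two components be $(x,y)$ and $(x',y')$, with $y,y'\ge0$, and put $s=x+x'$. We may replace them by $(s,y),(0,y')$ or by $(0,y),(s,y')$. Averaging the two comparisons gives
\[
e_0(x,y)+e_0(x',y')\le\frac xs\big[e_0(s,y)+e_0(0,y')\big]+\frac{x'}s\big[e_0(0,y)+e_0(s,y')\big].
\]
When \eqref{split} is inserted, the terms containing $f_2$ or $\Gamma_{12}$ cancel. By Lemma \ref{binding} and $\sqrt x+\sqrt{x'}\le\sqrt{2s}$,
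\begin{align*}
f_1(x)+f_1(x')-f_1(s)&\le b(x,y)-\frac xs\,b(s,y)+b(x',y')-\frac{x'}s\,b(s,y')\\
&\le\frac{x'}s\,b(x,y)+\frac xs\,b(x',y')
\le\frac{x'\sqrt{\pi x}+x\sqrt{\pi x'}}{s}\le\sqrt2\,\sqrt{\frac{\pi xx'}s}.
\end{align*}
On the other hand,
\[
f_1(x)+f_1(x')-f_1(s)=\frac{4\sqrt{\pi xx'}}{\sqrt x+\sqrt{x'}+\sqrt s}-\frac{\Gamma_{11}xx'}{2\pi}
\ge4(\sqrt2-1)\sqrt{\frac{\pi xx'}s}-\frac{\Gamma_{11}xx'}{2\pi}.
\]
Hence $\Gamma_{11}\sqrt{xx's}\ge2(3\sqrt2-4)\pi^{3/2}$. Squaring, and using $3\sqrt2-4>0.24$, gives the claim.
\end{proof}

\begin{lemma}\label{sizes}
Suppose that $M_i\ge M_i^*$. In a minimizing configuration, every lobe of type $i$ has mass strictly between $\mu_i/640$ and $8\mu_i$. Consequently the number $N_i$ of these lobes satisfies
\begin{equation}\label{count}
M_i/M_i^*<N_i<5120\,M_i/M_i^* .
\end{equation}
\end{lemma}

\begin{proof}
Take $i=1$, and compare a component $(x,y)$, $x>0$, with the three components $(x/2,0)$, $(x/2,0)$, $(0,y)$. By \eqref{split} and Lemma \ref{binding}, $f_1(x)-\sqrt{\pi x}\le2f_1(x/2)$. Hence $\Gamma_{11}x^2/(8\pi)<2\sqrt{2\pi x}$, that is, $x<8\mu_1$. Since $M_1\ge8\mu_1$, there is another lobe of type 1, of mass $x'<8\mu_1$. Lemma \ref{pair} now gives $x\cdot8\mu_1\cdot16\mu_1>\mu_1^3/5$.
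\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{regimes} (a)]
As $\Gamma_{12}=0$, joining single bubbles $(x,0)$ and $(0,y)$ lowers the energy by $b(x,y)>0$. So all single bubbles of a minimizer have the same type. There are therefore exactly $\min\{N_1,N_2\}$ double bubbles and $|N_1-N_2|$ single bubbles. By \eqref{count}, the first number exceeds $K_1$, and under \eqref{unbalanced} the second exceeds $K_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{regimes} (b)]
Suppose that a minimizer contains a double bubble $(x,y)$. Comparing it with $(x,0),(0,y)$ gives
\[
\frac{\Gamma_{12}}{2\pi}xy\le b(x,y)\le\sqrt{\pi\min\{x,y\}}\le\sqrt\pi\,(xy)^{1/4}.
\]
By Lemma \ref{sizes}, $xy>\mu_1\mu_2/640^2$. Thus $\Gamma_{12}\le2\pi^{3/2}(xy)^{-3/4}<\Gamma_{12}^*$, a contradiction.

Next let $x,x'$ be the masses of two single bubbles of type $i$. With $s=x+x'$ and $u=\sqrt{xx'}$,
\[
f_i(x)+f_i(x')=2\sqrt{\pi(s+2u)}+\frac{\Gamma_{ii}}{4\pi}(s^2-2u^2).
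\]
As the mass $s$ is redistributed between the two bubbles, $u$ ranges over $[0,s/2]$. The right side is strictly concave in $u$, so it can be minimal only at an endpoint. Since $u>0$, we get $u=s/2$, that is, $x=x'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{regimes} (c)]
Two lobes of type $i$ would satisfy $xx'(x+x')\le M_i^3/4<\mu_i^3/5$, which Lemma \ref{pair} forbids. A minimizer, which exists by Theorem \ref{finite}, thus has exactly one lobe of each type. It is either the double bubble $(M_1,M_2)$ or the pair $(M_1,0),(0,M_2)$. By \eqref{chyp}, the double bubble has strictly smaller energy.
\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{theorem}{0}
\section*{Appendix A}

We show that large masses alone do not force coexistence, so that \eqref{unbalanced} cannot be dropped from Theorem \ref{regimes} (a).

\begin{proposition}[All double bubbles]
Let $\Gamma_{12}=0$ and $\Gamma_{11},\Gamma_{22}>0$. There is $m^\circ\in(0,\infty)^2$ such that, for every integer $n\ge1$, every minimizing configuration for $\eb(nm^\circ)$ consists only of double bubbles.
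\end{proposition}

\begin{proof}
Let $\lambda_i=\min_{x>0}f_i(x)/x>0$, attained at $x_i$, and let $\lambda=(\lambda_1,\lambda_2)$. The function
\[
R(m):=\frac{e_0(m)}{\lambda\cdot m},\qquad m\in[0,\infty)^2\setminus\{0\},
\]
is continuous. It tends to infinity as $|m|\to0$, by \eqref{bounds}, and as $|m|\to\infty$, because $Q$ grows quadratically. So it attains its minimum $\rho$ at some point $m^\circ$. On the axes $R\ge1$, whereas $R(x_1,x_2)<1$ by \eqref{split} and $b(x_1,x_2)>0$. Hence $R=\rho$ only at points with two positive entries.

Every configuration of total mass $M=nm^\circ$ has energy
\[
\sum_{m^k\ne0}R(m^k)\,\lambda\cdot m^k\ge\rho\,\lambda\cdot M,
\]
and $n$ copies of $m^\circ$ give equality. Each component of a minimizer therefore satisfies $R(m^k)=\rho$, and is a double bubble.
\end{proof}

\end{document}
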